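# The exact threshold for recovering the breaks of a causal time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strong the breaks of a causal time series must be for their number to be recoverable. The models are those of Bardet, Kengne and Wintenberger, which include AR(∞), ARCH(∞) and GARCH. The innovation law is unknown, the number $K$ of breaks may grow polynomially with $n$, and the jumps may vanish. For a break at spacing $\Delta$, the threshold for its Fisher energy is $\sqrt{2\log(n/\Delta)}+\sqrt{2\log K}$. A single procedure attains it without knowing $K$, the spacings or the innovation law. Below it, every estimator fails, even if that law is known. The procedure also localizes the breaks and gives a finite-sample confidence set for the whole segmentation.

## 1. Introduction

Bardet, Kengne and Wintenberger [1] studied the model

$$X_t=f_{\theta_t}(X_{t-1},X_{t-2},\dots)+M_{\theta_t}(X_{t-1},X_{t-2},\dots)\,\xi_t,\qquad 1\le t\le n,$$

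where $\theta_t$ is piecewise constant and the $\xi_t$ are i.i.d. with unknown law. The recursion runs through the breaks, so the segments are neither stationary nor independent. The underlying question is whether breaks can be recovered here as well as in independent data with a known law. We show that they can, including the leading constant.

Consider a break with jump $\delta_k$ between segments of lengths $N_{k-1}$ and $N_k$. Its *spacing* $\Delta_k$ and *energy* $E_k$ are defined by

$$\Delta_k=\frac{N_{k-1}N_k}{N_{k-1}+N_k},\qquad E_k^2=\Delta_k\,\delta_k^\top\mathcal I\,\delta_k,$$

where $\mathcal I$ is the Fisher information for a *known* innovation law.

### Previous results

*Time series.* Penalized Gaussian quasi-likelihood is analysed in [1] for fixed $K$ with a known upper bound, fixed jumps, and segments of length proportional to $n$. Davis and Yau [2] prove consistency of minimum description length in that regime, and Ng, Pan and Yau [3] do so for a likelihood-ratio scan. Kirch and Reckruehm [4] allow sublinear spacings above a polynomial bandwidth, with results stated for bounded $K$. For changes in the mean under dependence, Cho and Kirch [5] obtain multiscale rates. None of these works identifies an exact threshold.

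*Independent observations.* For a Gaussian mean, Frick, Munk and Sieling [6] and Verzelen, Fromont, Lerasle and Reynaud-Bouret [7] recover $K$ at the optimal order $E_k\gtrsim\sqrt{\log(n/\Delta_k)}$. Jang and Walther [8] found the exact threshold for *detecting* all breaks by significant intervals, which may overlap (see also [9]):

$$E_k\approx\sqrt{2\log(n/\Delta_k)}+\sqrt{2\log K}.\tag{1}$$

They *count* breaks by disjoint significant intervals. For many equally spaced breaks, disjointness halves the available squared energy. Hore and Ramdas [10] study distribution-free confidence bounds on $K$ for exchangeable segments.

### What is new

1. We prove that (1) is the exact threshold for recovering $K$ in regular causal models, including nonlinear, heteroscedastic and infinite-memory ones.
2. Not knowing the innovation law costs nothing at this threshold, and heavy tails are allowed. This holds although the parameters of such models cannot in general be estimated adaptively [11].
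3. Counting breaks needs no more energy than detecting them. To my knowledge this is new even for a Gaussian mean.

Gaussian quasi-likelihood with a logarithmic penalty cannot achieve this. Take $X_t=\theta_t+\xi_t$ with parameter set $[-1,1]$, true path $\theta_t\equiv0$, and Student innovations. Isolating the largest observation lowers the contrast by at least $2\max_t|X_t|-O_P(1)$, which is a power of $n$. So, without a minimum segment length, the logarithmic penalty allowed in Theorem 3.1 of the preprint [1] overfits with probability tending to one.

Our construction uses several known ideas: test inversion [6, 12], averaging instead of scanning [13], betting martingales [14], and contraction coupling [1, 15]. The main new steps are a sharp two-sample bound that is uniform in the unknown innovation law (Proposition 8), and a counting argument that combines the evidence from two adjacent cells (Lemma 10).

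## 2. Setting and results

### The model

Fix $U(x)=x$ or $U(x)=x^2$, an exponent $r\in(0,1]$, and weights

$$b_k=e^{-\gamma k}\ \ (\gamma>0,\text{ geometric memory})\qquad\text{or}\qquad b_k=k^{-\gamma}\ \ (\gamma>1,\text{ polynomial memory}).$$

Let $\mathcal Y$ be the Polish space of sequences $y\in U(\mathbb R)^{\mathbb N}$ with $\sum b_k|y_k|^r<\infty$, with metric $d_b(y,y')=\sum b_k|y_k-y'_k|^r$.

Let $\Theta\subset\mathbb R^d$ be compact and convex with nonempty interior. For $\theta\in\Theta$, let $z_\theta=(f_\theta,M_\theta):\mathcal Y\to\mathbb R\times(0,\infty)$. We observe

$$X_t=f_{\theta_t}(Y_t)+M_{\theta_t}(Y_t)\xi_t,\qquad Y_t=(U(X_{t-1}),U(X_{t-2}),\dots),\qquad1\le t\le n.$$

The $\xi_t$ are i.i.d. with law $G$, and $\mathcal F_t=\sigma(\xi_s:s\le t)$. We take $X_t=0$ for $t\le0$; Proposition 4 treats an unobserved past.

The breaks are $\tau_1<\dots<\tau_K$, and $\tau_0=0$, $\tau_{K+1}=n$. The path $(\theta_t)$ equals $\vartheta_k$ on $(\tau_k,\tau_{k+1}]$, which has length $N_k$. In the definition of $E_k$ we take $\delta_k=\vartheta_k-\vartheta_{k-1}\ne0$ and $\mathcal I=\mathcal I(\vartheta_{k-1})$.

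### Normalization

We fix the location and scale of $\xi$ without using moments, in the manner of Huber [16]. Writing $G\varphi=\int\varphi\,dG$, we require

$$G\varphi_0=0,\qquad \varphi_0(x)=\Big(\frac{x}{\sqrt{1+x^2}},\ \frac12-\frac1{\sqrt{1+x^2}}\Big).\tag{2}$$

Every atomless law satisfies (2) after a unique increasing affine map. To see this, put

$$\mathcal H(\mu,s)=\mathbb E\big[\sqrt{s^2+(\xi-\mu)^2}-|\xi|\big]-s/2 .$$

This function is convex and coercive on $\{s\ge0\}$, and its $s$-derivative at $s=0$ is $-1/2$. For $s>0$ its Hessian is positive definite and

$$\nabla\mathcal H(\mu,s)=-\mathbb E\varphi_0((\xi-\mu)/s).\tag{3}$$

A model normalized by mean and variance is converted by replacing $(f,M)$ with $(f+\mu M,sM)$. One adds $\mu$ and $s$ to the parameter unless they are already absorbed in it.

### Assumptions

**(A1)** The map $y\mapsto z_\cdot(y)$ is continuous from $\mathcal Y$ to $C^1(\Theta,\mathbb R^2)$.

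Define

$$S(y;\theta,\theta')=\frac1{M_\theta(y)}\int_0^1\partial z_{\theta+s(\theta'-\theta)}(y)\,ds\in\mathbb R^{2\times d},\qquad \Lambda(y)=\max_{\theta,\theta'}\|S(y;\theta,\theta')\|,$$

where $\partial$ is the derivative in the parameter. Thus $z_{\theta'}-z_\theta=M_\theta\,S(\cdot\,;\theta,\theta')(\theta'-\theta)$.

**(A2)** We have $\mathbb E|U(\xi)|^r<\infty$. The path takes values in a compact set $\Theta_0\subset\Theta$. For $\vartheta\in\Theta_0$, the map $\Phi_\vartheta(y,x)=U(f_\vartheta(y)+M_\vartheta(y)x)$ satisfies

$$\mathbb E|\Phi_\vartheta(y,\xi)-\Phi_\vartheta(y',\xi)|^r\le\sum_k\beta_k(\vartheta)|y_k-y_k'|^r,$$

where $0\le\beta_k(\vartheta)\le Cb_k$ and $\sum_k\beta_k(\vartheta)\le\rho$ for fixed $C$ and $\rho\in(0,1)$.

Each $\vartheta\in\Theta_0$ then has a stationary state law $\pi_\vartheta$ (Lemma 5). We write $\mathbb E_\vartheta$ for expectation when $(Y,\xi)\sim\pi_\vartheta\otimes G$.

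**(A3)** The law $G$ has an absolutely continuous density $g$. The score $\varphi_g=(-g'/g,\,-1-xg'/g)$ is in $L^2(G)$; put $\Gamma=G(\varphi_g\varphi_g^\top)$. The Fisher information

$$\mathcal I(\vartheta)=\mathbb E_\vartheta\big[S(Y;\vartheta,\vartheta)^\top\Gamma S(Y;\vartheta,\vartheta)\big]$$

is finite, continuous and positive definite on $\Theta_0$. If $\theta\in\Theta$, $\vartheta\in\Theta_0$ and $z_\theta=z_\vartheta$ $\pi_\vartheta$-a.s., then $\theta=\vartheta$.

The last assumption is used only for the lower bound. Put $g_\zeta(x)=(1+\zeta_2)^{-1}g\big((x-\zeta_1)/(1+\zeta_2)\big)$.

**(A4)** The set $\Theta_0$ contains a nondegenerate line segment. For some $\epsilon_0>0$, $\mathbb E\Lambda(Y_t)^{2+\epsilon_0}$ is bounded over all $t$ and all paths in $\Theta_0$. As $\zeta\to0$,

$$G\log(g/g_\zeta)=\tfrac12\zeta^\top\Gamma\zeta+o(|\zeta|^2),\qquad G\log^2(g/g_\zeta)=O(|\zeta|^2).$$

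These expansions hold for Gaussian, Student, logistic and Laplace innovations.

*Relation to [1].* Take a model that is $C^1$ in $\theta$ and satisfies Assumptions $A_0$, $A_1$ and $D$ of [1], with coefficients $O(b_k)$ and uniform contraction on $\Theta_0$. It satisfies (A1) and (A2) with $r=1$, and $\Lambda(y)\le C(1+d_b(y,0))$. Taking $r<1$ allows still heavier tails. The matrix $\mathcal I$ is finite and continuous whenever $\Lambda^2$ is uniformly integrable under the laws $\pi_\vartheta$.

*Examples.* In our normalization, AR(∞) has $f=\mu+\sum\phi_k(\theta)y_k$ and $M=s$. A scale-closed ARCH(∞) family, such as GARCH, has $M^2=\phi_0(\theta)+\sum\phi_k(\theta)y_k$ and $f=\mu M$. Suppose the coefficient map is injective with injective derivative. Then identifiability and positive definiteness hold in both cases. Indeed, $\Gamma$ is positive definite, and no nontrivial affine combination of the coordinates of $Y$ vanishes a.s., as one sees by conditioning on the past of the most recent coordinate involved.

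### Results

For $\alpha\in(0,1/2]$, Section 3 constructs a nonempty random family $\mathcal C_\alpha$ of subsets of $\{1,\dots,n-1\}$. Let $\hat\tau$ be a member of smallest size, and put $\hat K=|\hat\tau|$. The construction uses only the data, the functions $z_\theta$ and $\alpha$.

**Theorem 1 (validity).** Assume only (A1) and (2). For every $n$ and every path in $\Theta$,

$$\mathbb P\big(\{\tau_1,\dots,\tau_K\}\in\mathcal C_\alpha\big)\ge1-\alpha.$$

In particular, $\mathbb P(\hat K\le K)\ge1-\alpha$.

Put $\ell(x)=\log\log(x+16)\ge1$. For $p\in(0,1/2]$, put

$$m(p)=\begin{cases}\log^3(1/p)&\text{for geometric memory},\\ p^{-1/(\gamma-1)}\log^2(1/p)&\text{for polynomial memory.}\end{cases}$$

**Theorem 2 (recovery and localization).** Assume (A1)–(A3) and let $\epsilon\in(0,1]$. There is a constant $C_*$, independent of $n$, $\alpha$ and the path, with the following property. Let $\mathcal K$ be any set of $K_0\ge1$ breaks such that every $k\in\mathcal K$ satisfies

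$$\Delta_k\ge C_*\big(m(\alpha/K_0)+\log(n/\alpha)\big),\tag{4}$$

$$E_k\ge(1+\epsilon)\Big(\sqrt{2\log(n/\Delta_k)}+\sqrt{2\log K_0}\Big)+C_*\sqrt{\ell(n)+\log(1/\alpha)}.\tag{5}$$

Then, with probability at least $1-2\alpha$, both statements below hold.

(a) $K_0\le\hat K\le K$. In particular, $\hat K=K$ if $\mathcal K$ contains all the breaks.

(b) For every $k\in\mathcal K$ with $\varrho_k\le\Delta_k$, we have $\operatorname{dist}(\tau_k,\hat\tau)<\varrho_k$, where

$$\varrho_k=C_*\Big(m(\alpha/K)+\frac{\log(K/\alpha)+\ell(1/|\delta_k|)}{|\delta_k|^2}\Big).$$

Breaks outside $\mathcal K$ may be arbitrarily weak and numerous. In the regime of [1], conditions (4) and (5) hold for large $n$, and $\varrho_k$ is bounded for fixed $\alpha$.

For $a\in(0,1)$, $\kappa\in[0,1-a]$ and $c>0$, let $\mathcal P_n(a,\kappa,c)$ be the set of paths in $\Theta_0$ with

$$K\le n^\kappa\log n,\qquad N_k\ge n^a,\qquad E_k\ge c\sqrt{2\log n}\qquad\text{for all }k.$$

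**Theorem 3 (exact threshold).** Assume (A1)–(A3) and put $c^*=\sqrt{1-a}+\sqrt\kappa$.

(a) Let $c>c^*$. For polynomial memory, assume also $\kappa<a(\gamma-1)$. With $\alpha=1/\log n$,

$$\inf_{\mathcal P_n(a,\kappa,c)}\mathbb P(\hat K=K)\to1 .$$

(b) Let $c<c^*$ and assume (A4). Every sequence of estimators $\tilde K$, even one that knows $G,a,\kappa,c$, satisfies

$$\inf_{\mathcal P_n(a,\kappa,c)}\mathbb P(\tilde K=K)\to0 .$$

The Gaussian mean model with bounded means is the case where $f_\theta=\theta$ and $M$ is constant.

**Proposition 4 (unobserved past).** Assume (A1)–(A3) with $r=1$, $g>0$, $\inf M>0$ and $|z_\theta(y)-z_\theta(y')|\le Cd_b(y,y')$. For polynomial memory, assume $\gamma>3/2$. Let $\mathbb P'$ be the law of the data when $(X_t)_{t\le0}$ is random, independent of $(\xi_t)_{t\ge1}$, and satisfies $\sup_{t\le0}\mathbb E|U(X_t)|<\infty$. Along any sequence of paths, $\mathbb P(A_n)\to0$ implies $\mathbb P'(A_n)\to0$. Hence Theorem 3(a) holds under $\mathbb P'$ for the same estimator.

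*Scope.* I do not know whether the restriction $\kappa<a(\gamma-1)$ is necessary; it is vacuous when $\gamma>1/a$. No sharp constant is claimed for localization or for segments of logarithmic length. The procedure is designed for statistical optimality, and I make no claim about its speed.

## 3. The procedure

**Features.** Let $\chi_R(y)=\min\{1,(R-\Lambda(y))_+\}$ for $R\in\mathbb N$. A *feature* is a pair $(w,\varphi)$ of $\mathbb R^2$-valued functions of the following form.

- The function $\varphi$ is $\varphi_0$, or belongs to a fixed countable subset of $C^1_c(\mathbb R,\mathbb R^2)$ that is uniformly dense in $C_c(\mathbb R,\mathbb R^2)$.
- Up to a positive factor, $w$ is either $\chi_R$ times a coordinate vector, or $\chi_RS(\cdot\,;\theta',\theta'')u$ with rational $\theta',\theta''\in\Theta$ and $u\in\mathbb Q^d$. The factor is fixed so that $2\sup|w|\sup|\varphi|\le1$.

Enumerate the features as $(w_j,\varphi_j)_{j\ge1}$. For $\theta\in\Theta$ and a probability law $Q$ with $Q\varphi_0=0$, put

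$$\psi_{j,t}(\theta,Q)=w_j(Y_t)\cdot\Big(\varphi_j\Big(\frac{X_t-f_\theta(Y_t)}{M_\theta(Y_t)}\Big)-Q\varphi_j\Big)\in[-1,1].$$

**Evidence that two intervals differ.** Let $\nu$ be the probability measure on $[-\frac12,\frac12]$ with density $\log2/(2|\lambda|\log^2|\lambda|)$. For integer intervals $J,J'$, define

$$W(J;\theta,Q)=\frac12+\sum_{j\ge1}2^{-j-1}\int\prod_{t\in J}\big(1+\lambda\psi_{j,t}(\theta,Q)\big)\,\nu(d\lambda),$$

$$e(J,J')=\inf_{\theta,Q}W(J;\theta,Q)\,W(J';\theta,Q)\ \ge\ \tfrac14 .$$

The function $W$ is continuous in $(\theta,(Q\varphi_j)_j)$, so the infimum is measurable.

**Evidence that an interval contains a break.** Put $\omega(x)=1/(2x(1+\log x)^2)$, so that $\sum_{k\ge1}\omega(k)\le1$. For $I=(I^-,I^+]$, define

$$V(I)=\frac12+\frac14\sum\omega(t_2-t_1)\,\omega(t_3-t_2+1)\,\omega(t_4-t_3)\big[\omega(t_2-I^-)+\omega(I^+-t_2)\big]\,e\big((t_1,t_2],(t_3,t_4]\big).$$

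The sum runs over integers $I^-\le t_1<t_2\le t_3<t_4\le I^+$. We set $V(\emptyset)=1/2$.

**Evidence against a segmentation.** A set $\sigma\subset\{1,\dots,n-1\}$ cuts $(0,n]$ into *cells* $I_0,\dots,I_{|\sigma|}$. Put $I_{-1}=I_{|\sigma|+1}=\emptyset$ and

$$T(\sigma)=\sum_{i=0}^{|\sigma|+1}\Big(\frac{|I_{i-1}|+|I_i|}{4n}+\frac1{2(|\sigma|+2)}\Big)V(I_{i-1})V(I_i),\qquad \mathcal C_\alpha=\{\sigma:T(\sigma)<1/\alpha\}.$$

The finest segmentation has $T=1/4$, so $\mathcal C_\alpha$ is nonempty.

**Proof of Theorem 1.** On a true segment with parameter $\vartheta$, the variables $\psi_{j,t}(\vartheta,G)$ are martingale differences. So for $J$ inside that segment, $W(J;\vartheta,G)$ has conditional mean one given the past of $J$.

We have $e(J,J')\le W(J;\vartheta,G)W(J';\vartheta,G)$, and the coefficients of $e$ in $V$ sum to at most $1/2$. Hence $\mathbb E[V(I)\mid\mathcal F_{I^-}]\le1$ for every true segment $I$. Also $V(I)$ is $\mathcal F_{I^+}$-measurable, and the weights in $T$ sum to one. Therefore $T$ has mean at most one at the true segmentation, and Markov's inequality applies. ∎

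## 4. Three lemmas

From now on (A1)–(A3) hold. Constants never depend on $n$, $\alpha$ or the path. We write $\langle\cdot\rangle_J$ for the average over $t\in J$.

**Lemma 5 (forgetting).** The stationary laws $\pi_\vartheta$ exist and are weakly continuous on $\Theta_0$. Let $\Psi:\mathcal Y\times\mathbb R\times\mathcal T\to\mathbb R$ be bounded and continuous, with $\mathcal T$ compact metric, and let $\eta>0$. There is $C$ such that, whenever the path equals $\vartheta$ on an interval $J$ with $|J|\ge Cm(p)$,

$$\mathbb P\Big(\sup_{v\in\mathcal T}\big|\langle\Psi(Y_t,\xi_t,v)\rangle_J-\mathbb E_\vartheta\Psi(Y,\xi,v)\big|>\eta\Big)\le p.$$

*Proof. Step 1: coupling.* By (A2) and induction, every process started from zero satisfies

$$\mathbb E|U(X_s)|^r\le c_1:=(1-\rho)^{-1}\sup_{\vartheta\in\Theta_0}\mathbb E|\Phi_\vartheta(0,\xi)|^r.$$

Take two such processes, possibly started at different times, with the same innovations. Suppose both use $\vartheta$ at times $t-q,\dots,t-1$. Put $\varepsilon_s=\mathbb E|U(X_s)-U(X_s')|^r\le2c_1$ and $\bar b(i)=\sum_{k>i}b_k$. For $t-q\le s<t$ and any integer $i\ge1$,

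$$\varepsilon_s\le\rho\max_{s-i\le s'<s}\varepsilon_{s'}+C\bar b(i).$$

Induction gives $\varepsilon_s\le2c_1\rho^{(s-t+q)/i}+C\bar b(i)/(1-\rho)$ for all $s<t$. Splitting $d_b$ at lag $i$ yields

$$\mathbb E\,d_b(Y_t,Y_t')\le C\big(\rho^{q/i}+\bar b(i)\big).\tag{6}$$

Let $Y_t^{\vartheta,q}$ be the state of the $\vartheta$-recursion started from zero at time $t-q$. It is continuous in $\vartheta$. By (6), it converges in mean as $q\to\infty$, uniformly in $\vartheta$. The limit is a stationary solution, and its law $\pi_\vartheta$ is weakly continuous in $\vartheta$.

*Step 2: reduction to Lipschitz functions.* Let $(\Psi_i)$ be a countable convergence-determining family of bounded Lipschitz functions on $\mathcal Y\times\mathbb R$. We claim there is $i_0$ such that, for every law $P$ and every $\vartheta\in\Theta_0$,

$$\max_{i\le i_0}|P\Psi_i-\mathbb E_\vartheta\Psi_i|\le1/i_0\quad\Longrightarrow\quad\sup_v|P\Psi(\cdot,v)-\mathbb E_\vartheta\Psi(\cdot,v)|\le\eta .$$

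Otherwise take a counterexample for each $i_0$, and pass to a subsequence along which $\vartheta$ and $v$ converge. Both laws then have the same weak limit, which contradicts the joint continuity of $\Psi$. So it suffices to treat one bounded Lipschitz function $\Psi(y,x)$.

*Step 3: concentration.* Choose $i$ so that $\bar b(i)$ is at most a small multiple of $p$. Then choose $q$ equal to a large multiple of $i\log(1/p)$. The right side of (6) is at most a small multiple of $p$, and $q\log(1/p)\le Cm(p)$.

Discard the first $q$ terms of $J$, which are a small fraction of $J$. In the others, replace $Y_t$ by $Y_t^{\vartheta,q}$. By (6) and Markov's inequality, these changes move the average by more than $\eta/3$ with probability at most $p/2$.

The new terms are $q$-dependent, and their common mean is within $\eta/3$ of $\mathbb E_\vartheta\Psi$. By Hoeffding's inequality for $q$-dependent variables [17, §5], their average deviates from that mean by more than $\eta/3$ with probability at most $2e^{-c|J|/q}\le p/2$. ∎

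We next linearize the features. Put

$$x_\theta=\frac{f_\vartheta(y)+M_\vartheta(y)x-f_\theta(y)}{M_\theta(y)},\qquad\text{so that}\qquad\partial_\theta x_\theta=-(1,x_\theta)\,S(y;\theta,\theta).$$

The function $(1+|x|)|\varphi_j'(x)|$ is bounded, and $w_j$ vanishes where $\Lambda$ is large. Integrating the derivative along the segment from $\vartheta$ to $\theta$ therefore gives a bounded continuous $\mathbb R^d$-valued function $\dot\psi_j$ with

$$w_j(y)\cdot\big(\varphi_j(x_\theta)-\varphi_j(x)\big)=\dot\psi_j(y,x,\theta,\vartheta)\cdot(\vartheta-\theta).$$

Put $\psi^\circ_{j,t}=w_j(Y_t)\cdot(\varphi_j(\xi_t)-G\varphi_j)$. Whenever $\theta_t=\vartheta$,

$$\psi_{j,t}(\theta,Q)=\psi^\circ_{j,t}+\dot\psi_j(Y_t,\xi_t,\theta,\vartheta)\cdot(\vartheta-\theta)+w_j(Y_t)\cdot(G\varphi_j-Q\varphi_j).\tag{7}$$

Define $D_j(\theta,\vartheta)=\mathbb E_\vartheta\dot\psi_j(Y,\xi,\theta,\vartheta)$ and $v_j(\vartheta)=\mathbb E_\vartheta(\psi_j^\circ)^2$. Both are continuous by Lemma 5, and

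$$D_j(\vartheta,\vartheta)\cdot u=\mathbb E_\vartheta\big[(w_j(Y)\cdot\varphi_j'(\xi))\,(1,\xi)S(Y;\vartheta,\vartheta)u\big].\tag{8}$$

**Lemma 6 (finitely many features suffice).** For each $\epsilon\in(0,1)$ there are a finite set $\mathcal J$ of features and $c>0$ with the following properties.

(a) For all $\theta\in\Theta$ and $\vartheta\in\Theta_0$, some $j\in\mathcal J$ with $\varphi_j=\varphi_0$ satisfies $|D_j(\theta,\vartheta)\cdot(\vartheta-\theta)|\ge c|\vartheta-\theta|$.

(b) For all $\vartheta\in\Theta_0$ and $u\in\mathbb R^d$, some $j\in\mathcal J$ satisfies $v_j(\vartheta)\ge c$ and

$$D_j(\vartheta,\vartheta)\cdot u\ge(1-\epsilon)\sqrt{v_j(\vartheta)\,u^\top\mathcal I(\vartheta)u}.$$

(c) For each $j\in\mathcal J$ and each coordinate axis of $\mathbb R^2$, some $j'\in\mathcal J$ has $\varphi_{j'}=\varphi_j$, has $w_{j'}$ parallel to that axis, and satisfies $|\mathbb E_\vartheta w_{j'}|\ge c$ on $\Theta_0$.

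*Proof.* (a) The triples $(\theta,\vartheta,u)$ with $|u|=1$ and $\vartheta-\theta=|\vartheta-\theta|u$ form a compact set. So it suffices to find, for each triple, a feature with $\varphi_j=\varphi_0$ and $D_j(\theta,\vartheta)\cdot u\ne0$. For these features,

$$D_j(\theta,\vartheta)\cdot u=\mathbb E_\vartheta\big[w_j(Y)^\top A(Y)S(Y;\vartheta,\theta)u\big].$$

Here $A(y)$ is the average Hessian of $\mathcal H$ on the segment from $(0,1)$ to $(0,1)+S(y;\vartheta,\theta)(\theta-\vartheta)$. The formula follows from (2) and (3) if $\theta\ne\vartheta$, and from (8) if $\theta=\vartheta$.

The matrix $A(y)$ is positive definite. By (A3), $S(Y;\vartheta,\theta)u\ne0$ with positive probability. So the expectation is positive for $w=\chi_RS(\cdot\,;\vartheta,\theta)u$ and large $R$. By dominated convergence it stays positive when the parameters defining $w$ are replaced by nearby rational ones.

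(b) For $\varphi_j\in C_c^1$, integrate by parts in (8) and use $G\varphi_g=0$. This gives

$$D_j(\vartheta,\vartheta)\cdot u=\mathbb E_\vartheta[\psi_j^\circ\,\mathsf s],\qquad\mathsf s=\varphi_g(\xi)\cdot S(Y;\vartheta,\vartheta)u,\qquad\mathbb E_\vartheta\mathsf s^2=u^\top\mathcal I(\vartheta)u.$$

Our functions $\varphi$ approximate $\varphi_g$ in $L^2(G)$. Before rescaling, our functions $w$ approximate $S(\cdot\,;\vartheta,\vartheta)u$ in $L^2(\pi_\vartheta)$. Since $Y$ and $\xi$ are independent, for $|u|=1$ some feature has correlation greater than $1-\epsilon$ with $\mathsf s$. This strict inequality, and a positive lower bound on $v_j$, persist near $(\vartheta,u)$. Conclude by compactness and homogeneity in $u$.

(c) By Dini's theorem, $\mathbb E_\vartheta\chi_R\ge1/2$ on $\Theta_0$ for some $R$. Add the corresponding coordinate features for each $\varphi_j$ already chosen. ∎

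**Lemma 7 (betting).** Fix $j$ and $\epsilon\in(0,1/2]$, and write $\psi=\psi_{j,t}(\theta,Q)$. There is $C$ such that, for all $J,\theta,Q$ and all $\lambda\in[0,1/2]$,

$$\log W(J;\theta,Q)\ge|J|\Big((1-\epsilon)\lambda|\langle\psi\rangle_J|-\lambda^2(\tfrac12+\lambda)\langle\psi^2\rangle_J\Big)-C\ell(|J|).$$

*Proof.* If $\lambda<1/|J|$, use $W\ge1/2$. Otherwise keep only the $j$th integral. Restrict it to values with the sign of $\langle\psi\rangle_J$ and modulus in $[(1-\epsilon)\lambda,\lambda]$. This set has $\nu$-measure at least $c/\log^2(2|J|)$. Now use $\log(1+x)\ge x-x^2/2-|x|^3$ for $|x|\le1/2$. ∎

## 5. The evidence produced by one break

Write $H(A,B)=AB/(A+B)$.

**Proposition 8.** For each $\epsilon\in(0,1]$ there is $C$ with the following property. Let the path equal $\vartheta$ on $J=(t_1,t_2]$ and $\vartheta'$ on $J'=(t_3,t_4]$, where $t_2\le t_3$. Put

$$H=H(|J|,|J'|),\qquad F^2=H\,(\vartheta'-\vartheta)^\top\mathcal I(\vartheta)(\vartheta'-\vartheta),$$

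and suppose $H\ge Cm(p)$. Then there are an event $\Omega$ of probability at least $1-p$ and an $\mathcal F_{t_4}$-measurable variable $Z\ge1$ such that $\mathbb P(Z>x\mid\mathcal F_{t_1})\le Ce^{-x}$ for all $x$ and, on $\Omega$,

$$\log e(J,J')\ge\min\Big\{\frac12\Big(\frac F{1+\epsilon}-\sqrt{2Z}\Big)_+^2,\ \frac HC-Z\Big\}-C\ell(|J|+|J'|).\tag{9}$$

*Proof.* Put $\epsilon'=\epsilon/20$, and take $\mathcal J$ and $c$ from Lemma 6 for $\epsilon'$. We shall choose a small $\eta\le c/2$ and then a large $C_0\ge4$. The constants $C$ in Steps 2–4 depend on neither.

Let $j_*$ be the feature given by Lemma 6(b) for $u=\vartheta'-\vartheta$. Put $v=v_{j_*}(\vartheta)$, $v_+=(1+\epsilon')v$ and $D=D_{j_*}(\vartheta,\vartheta)$.

*Step 1: definition of $\Omega$ and $Z$.* Let $\Omega$ be the event that, on each of $J$ and $J'$, the averages of

$$\dot\psi_j,\qquad w_j,\qquad(\psi^\circ_{j,t})^2,\qquad\mathbb E[(\psi^\circ_{j,t})^2\mid\mathcal F_{t-1}]$$

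are within $\eta$ of their stationary means, for all $j\in\mathcal J$ and $\theta\in\Theta$. Lemma 5 gives $\mathbb P(\Omega)\ge1-p$ when the constant in $H\ge Cm(p)$ is large.

The difference $\mathcal M=\langle\psi_{j_*}^\circ\rangle_{J'}-\langle\psi_{j_*}^\circ\rangle_J$ is a sum of martingale differences bounded by $1/H$. Let $Z$ be the least $x\ge1$ for which both conditions below hold.

- For all $j\in\mathcal J$, $|\langle\psi_j^\circ\rangle_J|\le\sqrt{2x/|J|}$ and $|\langle\psi_j^\circ\rangle_{J'}|\le\sqrt{2x/|J'|}$.
- Either the predictable variation of $\mathcal M$ exceeds $v_+/H$, or $\mathcal M\ge-\sqrt{2xv_+/H}-x/H$.

We use Freedman's inequality [18] in this form. If a martingale has increments bounded by $b$, the probability that it exceeds $\sqrt{2\mathsf vx}+bx$ while its predictable variation is at most $\mathsf v$ is at most $e^{-x}$. Together with Azuma's inequality, it gives $\mathbb P(Z>x\mid\mathcal F_{t_1})\le(4|\mathcal J|+1)e^{-x}$.

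Work on $\Omega$. Write $\ell=\ell(|J|+|J'|)$, and let $y$ be the minimum in (9) with $C_0$ in place of $C$. If $y<C_0\ell$, then (9) follows from $e(J,J')\ge1/4$. So assume $y\ge C_0\ell$. Then

$$F\ge(1+\epsilon)(\sqrt{2Z}+\sqrt{2y}),\qquad h:=\sqrt{(Z+y)/H}\le C_0^{-1/2}.\tag{10}$$

Suppose some $(\theta,Q)$ satisfies $W(J;\theta,Q)W(J';\theta,Q)\le e^y$. It suffices to derive a contradiction.

*Step 2: $(\theta,Q)$ is close to the truth.* Each factor is at most $2e^y$. Lemma 7 with $\lambda=\sqrt{(Z+y)/|J|}$ gives $|\langle\psi_j(\theta,Q)\rangle_J|\le Ch$ for all $j\in\mathcal J$. The same bound holds on $J'$.

Average (7) over $J$ and over $J'$. The first term on the right is $O(h)$ by the definition of $Z$. For the features of Lemma 6(a) the last term vanishes, because $G\varphi_0=Q\varphi_0=0$. Hence $(c-\eta)|\vartheta-\theta|\le Ch$, and likewise for $\vartheta'$. Applying (7) to the features of Lemma 6(c) then bounds $G\varphi_j-Q\varphi_j$. Altogether,

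$$|\vartheta-\theta|+|\vartheta'-\theta|+\max_{j\in\mathcal J}|G\varphi_j-Q\varphi_j|\le Ch.\tag{11}$$

*Step 3: the errors in $\theta$ and $Q$ cancel.* Write $\psi=\psi_{j_*,t}(\theta,Q)$, and take $C_0$ large in terms of $\eta$. By (11) and uniform continuity, the following hold on both intervals.

- The average of $\dot\psi_{j_*}$ is within $2\eta$ of $D$.
- The average of $w_{j_*}$ is within $2\eta$ of $\mathbb E_\vartheta w_{j_*}$.
- The averages of $\psi^2$ and of the conditional variance of $\psi^\circ_{j_*}$ are at most $v+3\eta$, which is at most $v_+$ for small $\eta$.

In particular, the predictable variation of $\mathcal M$ is at most $v_+/H$. Subtract the two averages of (7), and use (11) and $Z/H\le h^2\le\eta h$. We obtain

$$\langle\psi\rangle_{J'}-\langle\psi\rangle_J\ge D\cdot(\vartheta'-\vartheta)-\sqrt{2Zv_+/H}-C\eta h.\tag{12}$$

*Step 4: the optimal bet.* Apply Lemma 7 on $J$ with $\epsilon'$ and $\lambda=|\langle\psi\rangle_J|/v_+$. This $\lambda$ is at most $\epsilon'$ for large $C_0$. Do the same on $J'$ and add:

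$$\frac{1-4\epsilon'}{2v_+}\Big(|J|\langle\psi\rangle_J^2+|J'|\langle\psi\rangle_{J'}^2\Big)\le y+C\ell\le(1+\epsilon')y.$$

By Cauchy–Schwarz, the bracket is at least $H(\langle\psi\rangle_{J'}-\langle\psi\rangle_J)^2$. Combine this with (12) and with $\sqrt H\,D\cdot(\vartheta'-\vartheta)\ge(1-\epsilon')\sqrt v\,F$. The result is

$$F\le\Big(\frac{1+\epsilon'}{(1-\epsilon')\sqrt{1-4\epsilon'}}+C\eta\Big)(\sqrt{2Z}+\sqrt{2y})\le\Big(1+\frac\epsilon2+C\eta\Big)(\sqrt{2Z}+\sqrt{2y}).$$

For small $\eta$ this contradicts (10). ∎

A *window* at break $k$ is a pair of reals $(A,B)$ with $0<A\le N_{k-1}$ and $0<B\le N_k$. It has

$$H=H(A,B),\qquad F^2=E_k^2\,H/\Delta_k.$$

An interval $I$ *covers* the window if $I^-\le\tau_k-A$ and $I^+\ge\tau_k+B$. In that case we put $d_I=\min(\tau_k-I^-,I^+-\tau_k)$, which is at least $H$.

**Lemma 9.** For each $\epsilon\in(0,1]$ there is $C$ with the following property. Take a window at $k$ with $H\ge Cm(p)$. There are an event $\Omega$ of probability at least $1-p$ and an $\mathcal F_{\lfloor\tau_k+B\rfloor}$-measurable $Z\ge1$ with $\mathbb P(Z>x\mid\mathcal F_{\lceil\tau_k-A\rceil})\le Ce^{-x}$, such that on $\Omega$ every $I$ covering the window satisfies

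$$\log V(I)\ge\min\Big\{\frac12\Big(\frac F{1+\epsilon}-\sqrt{2Z}\Big)_+^2,\ \frac HC-Z\Big\}-\log\frac{d_I}H-C\ell(A+B+d_I).\tag{13}$$

*Proof.* Write $\tau=\tau_k$. Choose $\eta\le1/4$ with $(1+\epsilon)\sqrt{1-2\eta}\ge1+\epsilon/2$. Consider the integer quadruples with

$$t_1\in[\tau-A,\tau-(1-\eta)A],\quad t_2\in[\tau-\eta H,\tau],\quad t_3\in[\tau,\tau+\eta H],\quad t_4\in[\tau+(1-\eta)B,\tau+B].$$

There are at least $cABH^2$ of them, and each has $H(t_2-t_1,t_4-t_3)\ge(1-2\eta)H$. Apply Proposition 8 to each, with $\epsilon/2$ and $p/4$.

Let $\Omega$ be the event that at least three quarters of the resulting events occur. Let $Z$ be the least number that bounds at least three quarters of the resulting variables. Markov's inequality gives both probability bounds.

On $\Omega$, at least half the quadruples have $\log e$ at least the minimum in (13) minus $C\ell(A+B)$. Each has weight at least $\frac14\omega(A)\omega(H)\omega(B)\omega(2d_I)$ in $V(I)$. Their total weight is therefore at least $c(H/d_I)\log^{-8}(A+B+d_I+16)$, which proves (13). ∎

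## 6. Proof of Theorem 2

Fix $\eta>0$ with $1/\eta\in\mathbb N$ and $(1+\epsilon)\sqrt{1-3\eta}\ge1+\epsilon/4$. Let $s_k$ be the point of $[\eta,1/\eta]$ nearest to $N_k/N_{k-1}$. Define

$$\mathsf L_k(u)=(uN_{k-1},\ us_kN_{k-1}),\qquad\mathsf R_k(u)=(uN_k/s_k,\ uN_k).$$

Let $\mathcal A$ consist of those pairs $\mathsf L_k(u)$ and $\mathsf R_k(u)$, with $k\in\mathcal K$ and $u\in\{\eta,2\eta,\dots,1\}$, that are windows at $k$. Then $|\mathcal A|\le2K_0/\eta$, and each member satisfies

$$H\ge u\Delta_k/(1+\eta),\qquad F^2\ge uE_k^2/(1+\eta).\tag{14}$$

To check this for $\mathsf L_k(u)$, note that $H\ge u\Delta_k$ if $s_k\ge N_k/N_{k-1}$. Otherwise $s_k=1/\eta$ and $H=uN_{k-1}/(1+\eta)$. The case of $\mathsf R_k(u)$ is symmetric.

The next lemma is deterministic. It says that a segmentation with too few points leaves almost the full energy of one break unexplained within at most two adjacent cells.

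**Lemma 10.** If $|\sigma|<K_0$, then one of the following holds.

(i) A cell of $\sigma$ covers a window of $\mathcal A$ with $u\ge1-\eta$.

(ii) Adjacent cells $I,I'$ cover windows $\mathsf R_k(u),\mathsf L_{k+1}(u')\in\mathcal A$ respectively, where $1-2\eta\le u+u'\le1$. Moreover $|I|+|I'|\ge N_k$, and the ratio $d_I/H$ is at most $4/\eta$ for both cells.

*Proof.* Split $\mathcal K$ into maximal runs $\{i+1,\dots,j\}$ of consecutive indices. The corresponding intervals $(\tau_i,\tau_{j+1}]$ are disjoint, so one of them contains fewer than $j-i$ points of $\sigma$.

Let $n_k$ be the number of points of $\sigma$ in $(\tau_k,\tau_{k+1}]$. For that run, $\sum_{k=i}^j(n_k-1)\le-2$. If every two successive zeros of $(n_k)$ were separated by an entry of at least 2, this sum would be at least $-1$. So, after shrinking the run, we may assume

$$n_i=n_j=0,\qquad n_k=1\quad(i<k<j).$$

For $i<k\le j$, let $I$ be the cell with $I^-\le\tau_k<I^+$, and put

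$$l_k=\min\{1,(\tau_k-I^-)/N_{k-1}\},\qquad r_k=\min\{1,(I^+-\tau_k)/N_k\}.$$

Then $l_{i+1}=r_j=1$, and $r_k+l_{k+1}=1$ for $i<k<j$.

Say that $k$ has type L if $s_kl_kN_{k-1}\le r_kN_k$, and type R otherwise. For type L, every $\mathsf L_k(u)$ with $0<u\le l_k$ is a window covered by $I$. For type R, the same holds for every $\mathsf R_k(u)$ with $0<u\le r_k$.

If $i+1$ has type L or $j$ has type R, then (i) holds. Otherwise some $k$ has type R while $k+1$ has type L. If $r_k<\eta$ or $l_{k+1}<\eta$, the other exceeds $1-\eta$, and (i) holds again.

In the remaining case, round $r_k$ and $l_{k+1}$ down to multiples $u,u'$ of $\eta$. The two cells meet at the unique point of $\sigma$ in $(\tau_k,\tau_{k+1}]$, so together they contain that segment. Finally, $d_I\le r_kN_k\le2uN_k$, while $\mathsf R_k(u)$ has $H\ge\eta uN_k/2$. The same argument applies to $I'$. ∎

**The good event.** Put $\ell_*=\ell(n)+\log(1/\alpha)$. Constants $C$ below do not depend on $C_*$, which is chosen last.

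Apply Lemma 9 to every window of $\mathcal A$, with $\epsilon/4$ and $p=\alpha\eta/(8K_0)$. This is allowed by (4) and (14). All the events $\Omega$ hold together with probability at least $1-\alpha/4$.

If $u+u'\le1$, the window $\mathsf R_k(u)$ ends no later than $\mathsf L_{k+1}(u')$ begins. Splitting according to the integer part of the first variable $Z$, and using the conditional tail of the second variable $Z'$, gives

$$\mathbb P(Z+Z'>x)\le C(1+x)e^{-x}.$$

There are at most $K_0/\eta^2$ such pairs. Put $x_0=\log K_0+C_1\ell_*$, with $C_1$ a large constant. By a union bound, with probability at least $1-\alpha/4$, every $Z$ and every such sum $Z+Z'$ is at most $x_0$. We work on the intersection of these events with the event of Theorem 1.

**Proof of (a).** We show that any $\sigma$ satisfying (i) or (ii) has $T(\sigma)\ge1/\alpha$. Since $V\ge1/2$, every cell satisfies

$$T(\sigma)\ge\frac{|I|}{8n}V(I).\tag{15}$$

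First suppose that, for one of the windows involved, the minimum in (13) equals $H/C-Z$. By (4) and (14), this exceeds any prescribed multiple of $\log(n/\alpha)$ when $C_*$ is large. Then (13) and (15) give $T(\sigma)\ge1/\alpha$. So assume that the minimum is the first term for each window involved.

In case (i), we have $F^2\ge(1-3\eta)E_k^2$ and $H\ge\Delta_k/4$. By (5) and $Z\le x_0$, for large $C_*$,

$$\frac F{1+\epsilon/4}-\sqrt{2Z}\ge\sqrt{2\log(n/\Delta_k)}+\frac{C_*}4\sqrt{\ell_*}.$$

Since $d_I\le|I|$, inequalities (13) and (15) give

$$\log T(\sigma)\ge\log\frac{|I|}{8n}+\log\frac n{\Delta_k}+\frac{C_*^2}{32}\ell_*-\log\frac{4|I|}{\Delta_k}-C\ell_*\ge\log\frac1\alpha .$$

In case (ii), inequality (14) gives $F^2+F'^2\ge(1-3\eta)\min(E_k,E_{k+1})^2$. Both $\Delta_k$ and $\Delta_{k+1}$ are at most $N_k$. Put

$$\mathbf f=\frac{(F,F')}{1+\epsilon/4},\qquad\mathbf z=(\sqrt{2Z},\sqrt{2Z'}).$$

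Coordinatewise, $0\le\mathbf f\le(\mathbf f-\mathbf z)_++\mathbf z$. So (5) and $Z+Z'\le x_0$ give

$$|(\mathbf f-\mathbf z)_+|\ge|\mathbf f|-|\mathbf z|\ge\sqrt{2\log(n/N_k)}+\frac{C_*}4\sqrt{\ell_*}.$$

Add (13) for the two cells, and use $d_I/H\le4/\eta$ for each:

$$\log T(\sigma)\ge\log\frac{N_k}{4n}+\log\frac n{N_k}+\frac{C_*^2}{32}\ell_*-C\ell_*\ge\log\frac1\alpha .$$

By Lemma 10, $\hat K\ge K_0$. On the event of Theorem 1, $\hat K\le K$.

**Proof of (b).** For $k\in\mathcal K$ and $i\ge0$ with $A_i=2^i\varrho_k\le\Delta_k$, apply Lemma 9 to the window $(A_i,A_i)$ with $p=\alpha/(8K(i+1)^2)$. This is allowed because $m(p)\le C2^im(\alpha/K)$. Outside an event of probability $\alpha/2$, all these events $\Omega$ hold and each variable satisfies $Z\le\log(K/\alpha)+i+C$.

Suppose $\varrho_k\le\Delta_k$ and $\operatorname{dist}(\tau_k,\hat\tau)\ge\varrho_k$. Let $I$ be the cell of $\hat\tau$ containing $\tau_k$, so that $d_I\ge\varrho_k$.

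One of $\mathsf L_k(1)$ and $\mathsf R_k(1)$ belongs to $\mathcal A$ and has both sides at most $2\Delta_k/\eta$. By case (i), $I$ cannot cover it, so $d_I<2\Delta_k/\eta$.

Take the largest $i$ with $A_i\le\min(d_I,\Delta_k)$. Then $I$ covers $(A_i,A_i)$ and $d_I\le4A_i/\eta$. The matrix $\mathcal I$ is uniformly positive definite and $|\delta_k|$ is bounded, so (13) gives

$$\log V(I)\ge cA_i|\delta_k|^2-Z-C\ell(A_i).$$

Now $\ell(A_i)\le C\big(\ell(1/|\delta_k|)+\ell(A_i|\delta_k|^2)\big)$, and

$$A_i|\delta_k|^2\ge2^iC_*\big(\log(K/\alpha)+\ell(1/|\delta_k|)\big).$$

For large $C_*$ it follows that $V(I)\ge4(K+2)/\alpha$. Since $|\hat\tau|\le K$, the second part of the weights in $T$ gives $T(\hat\tau)\ge1/\alpha$. This contradicts $\hat\tau\in\mathcal C_\alpha$.

The total failure probability is at most $\alpha+\alpha/4+\alpha/4+\alpha/2=2\alpha$. ∎

## 7. Proof of Theorem 3

**(a)** If $K=0$, use Theorem 1. Otherwise apply Theorem 2 to all the breaks, with $\epsilon$ so small that $(1+\epsilon)c^*<c$. We have $\Delta_k\ge n^a/2$, $\log K\le(\kappa+o(1))\log n$ and $m(\alpha/K)=o(n^a)$. So (4) and (5) hold for large $n$, uniformly over the class.

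**(b)** We use a product prior, as in lower bounds for variable selection [19]. Decreasing $\kappa$ slightly if necessary, assume $\kappa<1-a$. Choose $s<1$ with $c<sc^*$, and put $E^2=2(sc^*)^2\log n$.

*The prior.* Let $N=\lceil n^a\rceil$. Place $L=\lfloor n/(3N\log n)\rfloor$ slots of length $N$, separated from each other and from the endpoints by at least $N\log n$.

Let $\vartheta$ be an endpoint of the segment in (A4). Take $h$ pointing along the segment, with $Nh^\top\mathcal I(\vartheta)h=E^2$. The path equals $\vartheta+\iota_ih$ on slot $i$ and $\vartheta$ elsewhere. The $\iota_i$ are independent Bernoulli variables with mean $p=n^\kappa\log n/(4L)$.

Then $K=2\sum\iota_i$, and every break has energy $(1+o(1))E$. So the path belongs to $\mathcal P_n(a,\kappa,c)$ with probability tending to one. It suffices to show that the Bayes probability of guessing $K$ tends to zero.

*The posterior.* Let $\mathcal L_i(\lambda)$ be the conditional log-likelihood of slot $i$ at $\vartheta+\lambda h$, given all earlier observations. The likelihood is a product of such conditional factors. Hence, although the data are dependent, the $\iota_i$ are independent given the data. Their posterior means $q_i$ satisfy

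$$q_i\le\tfrac12\iff\mathcal L_i(1)-\mathcal L_i(0)\le\log\frac{1-p}p=(1-a-\kappa+o(1))\log n.\tag{16}$$

*A likelihood expansion.* Fix $\lambda,\lambda'\in[0,1]$. Generate slot $i$ with parameter $\vartheta+\lambda h$, after any earlier path in $\Theta_0$. We claim that, uniformly in $i$ and that path,

$$\frac{\mathcal L_i(\lambda)-\mathcal L_i(\lambda')}{E^2}\longrightarrow\frac{(\lambda-\lambda')^2}2\quad\text{in probability}.\tag{17}$$

The numerator is the sum over the slot of $\log(g/g_{\zeta_t})(\xi_t)$, where

$$\zeta_t=(\lambda'-\lambda)\,S(Y_t;\vartheta+\lambda h,\vartheta+\lambda'h)\,h$$

is predictable. By (A4), $\mathbb E\sum|\zeta_t|^2=O(E^2)$ and $\mathbb E\sum|\zeta_t|^{2+\epsilon_0}=O(N|h|^{2+\epsilon_0})\to0$. So $\max_t|\zeta_t|\le\eta_n$ with probability tending to one, for some deterministic $\eta_n\to0$.

Keep only the terms with $|\zeta_t|\le\eta_n$. By (A4), their conditional means sum to $\frac12\sum\zeta_t^\top\Gamma\zeta_t+o_P(E^2)$. Their martingale part has variance $O(E^2)=o(E^4)$.

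Finally, apply Lemma 5 to $\chi_RS^\top\Gamma S$ and let $R\to\infty$, using the moment bound in (A4). This gives $E^{-2}\sum\zeta_t^\top\Gamma\zeta_t\to(\lambda-\lambda')^2$, which proves (17).

*Many active slots look inactive.* Take $\lambda=\sqrt{1-a}/c^*$. When slot $i$ is generated with $\vartheta+\lambda h$, expansion (17) gives

$$\mathcal L_i(1)-\mathcal L_i(0)=\big(s^2(1-a-\kappa)+o_P(1)\big)\log n,\qquad\mathcal L_i(\lambda)-\mathcal L_i(1)=\big(s^2\kappa+o_P(1)\big)\log n.$$

If $\kappa=0$, then $\lambda=1$ and the second difference is exactly zero. By (16), the event

$$B_i=\{q_i\le\tfrac12,\ \ \mathcal L_i(\lambda)-\mathcal L_i(1)\le s\kappa\log n\}$$

therefore has probability tending to one under this law, uniformly in $i$.

Let $\mathcal G_{i-1}$ be generated by $\iota_1,\dots,\iota_{i-1}$ and the observations before slot $i$. Let $P_i$ be the probability of $B_i$ given $\mathcal G_{i-1}$ when the slot is generated with $\vartheta+\lambda h$. The law of the earlier variables does not depend on the parameter in slot $i$. So under the prior, $L^{-1}\sum P_i\to1$ in probability. A change of measure within the slot gives

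$$\mathbb P\big(\iota_i=1,\ q_i\le\tfrac12\mid\mathcal G_{i-1}\big)\ge p\,n^{-s\kappa}P_i.$$

The sum $\Sigma$ of these conditional probabilities tends to infinity in probability, because $Lp\,n^{-s\kappa}\to\infty$. Let $\mathcal N=\#\{i:\iota_i=1,\ q_i\le1/2\}$. Successive conditioning gives $\mathbb E\exp(-\mathcal N+(1-e^{-1})\Sigma)\le1$. Hence $\mathcal N\to\infty$ in probability.

*Conclusion.* Put $\mathsf v=\sum q_i(1-q_i)$. Then $\mathbb E[\mathcal N\mid X_1,\dots,X_n]\le2\mathsf v$, so the conditional Markov inequality forces $\mathsf v\to\infty$ in probability. By Fourier inversion,

$$\max_k\mathbb P\Big(\sum\iota_i=k\Bigm|X_1,\dots,X_n\Big)\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\mathsf v(1-\cos t)}\,dt\le\frac C{\sqrt{\mathsf v}}.$$

So the Bayes probability of guessing $K$ tends to zero. ∎

## 8. Proof of Proposition 4

Replacing the unobserved past by zero changes $z_\theta(Y_t)$ by at most

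$$\varepsilon_t=C\sum_{i\ge0}b_{t+i}|U(X_{-i})|.$$

By Minkowski's inequality, $\mathbb E(\sum_t\varepsilon_t^2)^{1/2}\le C\sum_{i\ge0}(\sum_{k>i}b_k^2)^{1/2}<\infty$. Condition on a past for which $\sum\varepsilon_t^2<\infty$.

Let $\mathcal R_t$ be the one-step density with zero past divided by the one-step density with this past, both evaluated at $X_t$. Then $\mathcal R_t=(g_{\zeta_t}/g)(\xi_t)$, where $\zeta_t$ is predictable, $|\zeta_t|\le C\varepsilon_t$ and $1+\zeta_{t,2}\ge(1+C\varepsilon_t)^{-1}$. Finite Fisher information gives $\int(\sqrt{g_\zeta}-\sqrt g)^2\le C|\zeta|^2$. Hence

$$\mathbb E'\big[(\sqrt{\mathcal R_t}-1)^2\mid\mathcal F_{t-1}\big]=-2\,\mathbb E'\big[\sqrt{\mathcal R_t}-1\mid\mathcal F_{t-1}\big]\le C\varepsilon_t^2 .$$

It follows that $\sum_t(\sqrt{\mathcal R_t}-1)$ and $\sum_t(\sqrt{\mathcal R_t}-1)^2$ are bounded in probability, uniformly in $n$ and the path.

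Also $\min_t\mathcal R_t$ is bounded away from zero in probability. For large $t$ this follows by summing $\mathbb P'(\mathcal R_t<1/4)\le C\varepsilon_t^2$. For the finitely many other $t$, it follows because $g$ is continuous and positive.

For $x\ge c>0$ we have $\log x\ge2(\sqrt x-1)-C_c(\sqrt x-1)^2$. Therefore $\sum_t\log\mathcal R_t$ is bounded below in probability. For every $x$,

$$\mathbb P'(A_n\mid\text{past})\le e^x\,\mathbb P(A_n)+\mathbb P'\Big(\sum_t\log\mathcal R_t<-x\Bigm|\text{past}\Big).$$

Let $n\to\infty$ and then $x\to\infty$. Integrating over the past by dominated convergence completes the proof. ∎
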